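\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Spectrum of nonautonomous Ornstein-Uhlenbeck equations]
{The full spectrum of nonautonomous Ornstein-Uhlenbeck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

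\subjclass[2020]{47D06, 47D07, 35P05, 34D09}
\keywords{Ornstein-Uhlenbeck operators, evolution semigroups, spectrum,
exponential dichotomy, singular values, hypercontractivity}

\begin{abstract}
We determine the spectrum in $L^p$, $1\le p<\infty$, of the generator of the
evolution semigroup associated with a family of Ornstein-Uhlenbeck operators,
and with it all the exponential dichotomies of the evolution operator. Neither
periodicity nor ellipticity is assumed. For $p>1$ the spectrum does not depend on
$p$, and it is given by the growth rates of the products of the singular values
of an explicit matrix. It misses a point of the left halfplane if and only if the
evolution operator is uniformly hypercontractive. The results extend to Hilbert
spaces, the explicit formula under a compactness assumption.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the backward parabolic equation
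$u_s+\cL(s)u=0$ and with the resolvent equation on the whole time axis,
\begin{equation}\label{eq}
zu(s,x)-u_s(s,x)-\cL(s)u(s,x)=h(s,x),\quad s\in\R,\ x\in\R^n,
\end{equation}
for the operators
$$\cL(t)\varphi(x)=\tfrac12{\rm Tr}\big(B(t)B^*(t)D^2\varphi(x)\big)
+\langle A(t)x+f(t),D\varphi(x)\rangle .$$
The coefficients $A$, $B$, $f$ are bounded and continuous, and the evolution
operator $U$ of $\xi'=A(t)\xi$ satisfies
\begin{equation}\label{stable}
\omega_0(U):=\limsup_{t-s\to\infty}\frac{\log\|U(t,s)\|}{t-s}<0 .
\end{equation}
For $-\infty\le s\le t$ let
\begin{equation}\label{gQ}
g(t,s)=\int_s^tU(t,r)f(r)\dd r,\qquad
Q(t,s)=\int_s^tU(t,r)B(r)B^*(r)U^*(t,r)\dd r ,
\end{equation}
and write $g_t=g(t,-\infty)$, $Q_t=Q(t,-\infty)$. The backward equation is
solved by
\begin{equation}\label{P}
P_{s,t}\varphi(x)=\int\varphi\big(U(t,s)x+g(t,s)+y\big)\,\NN_{0,Q(t,s)}({\rm d}y),
\quad s\le t .
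\end{equation}
With the Gaussian measures $\nu_t=\NN_{g_t,Q_t}$, this is a contraction from
$L^p(\nu_t)$ to $L^p(\nu_s)$. We denote by $M_t\varphi$ the mean of $\varphi$
with respect to $\nu_t$, and we set
$\nu({\rm d}t,{\rm d}x)=\nu_t({\rm d}x)\,{\rm d}t$. For $1\le p<\infty$ let
$G_p$ be the generator in $L^p(\nu)$ of the evolution semigroup
\begin{equation}\label{semigroup}
(\cP_\tau u)(s,\cdot)=P_{s,s+\tau}u(s+\tau,\cdot),\quad \tau\ge0 .
\end{equation}
Then \eqref{eq} reads $(z-G_p)u=h$. In the uniformly elliptic case, that is when
$B(t)^{-1}$ exists and is bounded in $t$, the domain of $G_2$ is the parabolic
Sobolev space $H^{1,2}(\R^{1+n},\nu)$, see \cite{GL08}.

For constant coefficients the spectral theory is well established. Metafune,
Pallara and Priola \cite{MPP02} proved that the spectrum of a hypoelliptic
operator $\cL$, in $L^p$ of its invariant measure, consists of the sums of
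eigenvalues of $A$ if $1<p<\infty$, and is the closed left halfplane if $p=1$.
Van Neerven \cite{vN05} obtained an infinite dimensional version of the first
result from the representation of the semigroup as a second quantization
\cite{CMG96}.

The time dependent, uniformly elliptic case was studied by Geissert and Lunardi
\cite{GL09}. For periodic data they found that $P_{s,t}-M_t$ decays in $L^2$ at
the exponential rate $\omega_0(U)$. For general data they proved
hypercontractivity, decay at a rate $c_0<0$ that need not be optimal, and the
absence of spectrum of $G_2$ in the strip $c_0<\RE z<0$. Their conjecture that
the correct rate is always $\omega_0(U)$ was proved by Angiuli, Lorenzi and
Lunardi \cite{ALL13}, for every $p\in(1,\infty)$. More recent work deals with
Hilbert spaces. Hypercontractivity was proved in \cite{BDF23}. Addona and De Fazio
\cite{ADF25} represented $P_{s,t}$ as a second quantization, and deduced the
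optimal hypercontractivity exponent and a bound for $P_{s,t}-M_t$. Bartaloni
\cite{Bar26} found the optimal decay rate for periodic data. For nonperiodic data
these results concern the first spectral gap only, and to our knowledge the rest
of $\sigma(G_p)$ has not been determined, even for $n=1$.

Here we determine all of it. Let $a_1(T)\ge a_2(T)\ge\dots$ denote the singular
values of an operator $T$, and let $\Lambda\subset\R^n$ be the convex hull of the
set of limit points of
\begin{equation}\label{Lambda}
\frac1{t-s}\big(\log a_1(U(t,s)),\dots,\log a_n(U(t,s))\big)
\quad\text{as } t-s\to\infty .
\end{equation}
If $\inf_t\det Q_t>0$, and in particular under the assumptions of \cite{GL09}, we
prove that
\begin{equation}\label{main}
\sigma(G_p)=\Big\{z\in\C:\ \RE z=\sum_{j=1}^n\alpha_j\lambda_j\ \text{ for some }
\alpha\in\N_0^n,\ \lambda\in\Lambda\Big\},\quad 1<p<\infty .
\end{equation}
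Every nonempty compact convex subset of $\{0>\lambda_1\ge\dots\ge\lambda_n\}$
occurs as $\Lambda$, so \eqref{main} also describes all the possible spectra
(Corollary \ref{cor:finite}). If $\Lambda$ is a point, as for periodic data, the
spectrum is a sequence of vertical lines. Otherwise it contains a halfplane and
has finitely many gaps. The natural guess, that $\sigma(G_p)\cap\R$ is the
additive semigroup generated by the Sacker-Sell spectrum of $A$, is false; that
set does not even determine $\sigma(G_p)$ (Remark \ref{rem:SS}).

The nondegeneracy assumption can be removed altogether. For arbitrary $B$, let
$\omega^-_\alpha$ and $\omega^+_\alpha$ be the lower and the upper limit, as
$t-s\to\infty$, of
$$\frac1{t-s}\log\prod_{j=1}^n a_j\big(Q_t^{-1/2}U(t,s)Q_s^{1/2}\big)^{\alpha_j},$$
where $Q_t^{-1/2}$ is the pseudo-inverse. Then
\begin{equation}\label{main2}
\sigma(G_p)=\big\{z\in\C:\ \omega_\alpha^-\le\RE z\le\omega_\alpha^+
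\ \text{ for some }\alpha\in\N_0^n\big\},\quad 1<p<\infty ,
\end{equation}
while $\sigma(G_1)$ is the closed left halfplane unless $B\equiv0$ (Theorem
\ref{th:L1}). Each gap in \eqref{main2} gives an exponential dichotomy: up to a
part of finite rank with values in the polynomials, $P_{s,t}$ decays from $L^q$
to $L^p$ exactly at the rate given by the left end of the gap (Corollary
\ref{cor:asympt}). The first gap gives back the optimal rate of \cite{ALL13}.
Moreover, the existence of one point of the resolvent set in the open left
halfplane forces $P_{s,t}$ to be hypercontractive, uniformly in time, and the
converse holds for $p>1$ (Theorem \ref{th:spectrum}).

We work in a separable Hilbert space, since the proofs are the same. The
independence of $p$, the equivalence with hypercontractivity and the result in
$L^1$ require only a convergence condition on the integrals \eqref{gQ}. The
explicit formula (Theorem \ref{th:formula}) requires a compactness assumption,
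which is automatic in $\R^n$. Without it the formula is false, and we only obtain
a reduction to the dichotomy spectra of tensor powers.

Our starting point is the second quantization formula of \cite{CMG96,ADF25},
together with Nelson's theorem. Two further ingredients are needed. The first one
is a characterization of exponential dichotomies through singular values, for
evolution families that need not be injective (Theorem \ref{th:gap}). The second
one is an argument that tests a dichotomy against Hermite polynomials of all
degrees, and turns it into hypercontractivity (Theorem \ref{th:hyper}).

\section{Exponential dichotomies and singular values}

In this section $E_t$, $t\in\R$, are complex Banach spaces, and
$T_{s,t}:E_t\to E_s$, $s\le t$, are linear operators such that $T_{t,t}=I$,
$T_{r,s}T_{s,t}=T_{r,t}$ and $\|T_{s,t}\|\le e^{b(t-s)}$ for some $b>0$. No
continuity with respect to time is required.

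\subsection{Dichotomies in time dependent spaces.}
We say that $T$ has a \emph{dichotomy at} $\lambda\in\R$ if there are projections
$\Pi_t$ in $E_t$ and constants $C,\eps>0$ such that, for $s\le t$, we have
$T_{s,t}\Pi_t=\Pi_sT_{s,t}$, the map $T_{s,t}:\ran\Pi_t\to\ran\Pi_s$ is bijective,
and, denoting its inverse by $T_{s,t}^{-1}$,
\begin{equation}\label{dich}
\|T_{s,t}(I-\Pi_t)\|\le Ce^{(\lambda-\eps)(t-s)},\qquad
\|T_{s,t}^{-1}\Pi_s\|\le Ce^{-(\lambda+\eps)(t-s)} .
\end{equation}
The \emph{dichotomy spectrum} $\Sigma(T)$ is the closed set of those $\lambda$ at
which $T$ has no dichotomy. From \eqref{dich} we get, for $s\le r\le t$ and
$\varphi\in E_t$,
\begin{align}
\|\Pi_t\varphi\|&\le Ce^{-(\lambda+\eps)(t-s)}\|T_{s,t}\varphi\|,\label{unst}\\
\|T_{r,t}\varphi\|&\le Ce^{(\lambda-\eps)(t-r)}\|\varphi\|
+Ce^{-(\lambda+\eps)(r-s)}\|T_{s,t}\varphi\| .\label{convex}
\end{align}
Let $J_t$ be uniformly bounded operators with $J_sT_{s,t}=T_{s,t}J_t$, and let
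$\Pi_t$, $\Pi'_t$ be two families of dichotomy projections at $\lambda$. Letting
$t-s\to\infty$ in
\begin{align*}
\Pi'_tJ_t(I-\Pi_t)&=T_{s,t}^{-1}\Pi'_s\,J_s\,T_{s,t}(I-\Pi_t),\\
(I-\Pi'_s)J_s\Pi_s&=T_{s,t}(I-\Pi'_t)\,J_t\,T_{s,t}^{-1}\Pi_s ,
\end{align*}
we see that $\Pi'_tJ_t=J_t\Pi_t$. Hence the projections are unique, and they
commute with every such family $J_t$. By uniqueness, they are constant in
$\lambda$ on each component of $\R\setminus\Sigma(T)$.

The next lemma is classical in a fixed space, see \cite[\S7.6]{Hen81} and
\cite{CL99}. We recall the proof, to make clear that it applies here.

\begin{lemma}\label{lem:shift}
Let $1\le m<\infty$, and let $(t_j)_{j\in\Z}$ satisfy $1\le t_{j+1}-t_j\le d$ for
some $d$. In the space $\ell^m$ of the $m$-summable sequences $x_j\in E_{t_j}$
define
$$(Wx)_j=e^{-\lambda(t_{j+1}-t_j)}T_{t_j,t_{j+1}}x_{j+1}.$$
Then $\sigma(W)$ is invariant under rotations, and $T$ has a dichotomy at
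$\lambda$ if and only if $I-W$ is invertible.
\end{lemma}

\begin{proof}
Rescaling $T$, we may assume that $\lambda=0$. If $(D_\theta x)_j=e^{ij\theta}x_j$,
then $D_\theta^{-1}WD_\theta=e^{i\theta}W$, which gives the first claim.

If $T$ has a dichotomy, then \eqref{dich} shows that $I-W$ is injective, and that
$(I-W)x=y$ is solved in $\ell^m$ by
$$x_j=\sum_{k\ge j}T_{t_j,t_k}(I-\Pi_{t_k})y_k-\sum_{k<j}T_{t_k,t_j}^{-1}\Pi_{t_k}y_k .$$

Conversely, let $I-W$ be invertible. Then $\sigma(W)$ does not meet the unit
circle. The spectral projection $\Pi$ relative to the exterior of the circle is
the same for $W$ and for $e^{i\theta}W$. So it commutes with each $D_\theta$, and
hence with the coordinate projections
$\frac1{2\pi}\int_0^{2\pi}e^{-ij\theta}D_\theta\dd\theta$. Therefore
$\Pi=\diag(\Pi_{t_j})$. The powers of $W|_{\Ker\Pi}$ and of $(W|_{\ran\Pi})^{-1}$
decay exponentially, and this gives all the required properties for
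$s,t\in\{t_j\}$. For $t_j\le t\le t_{j+1}$ set
$$\Pi_t=T_{t,t_{j+1}}\,T_{t_j,t_{j+1}}^{-1}\Pi_{t_j}\,T_{t_j,t}.$$
These are uniformly bounded projections that intertwine $T$, and they agree with
the previous ones at the endpoints. Moreover $T_{t_j,t}$ maps $\ran\Pi_t$ onto
$\ran\Pi_{t_j}$, with the uniformly bounded inverse
$T_{t,t_{j+1}}T_{t_j,t_{j+1}}^{-1}$. So \eqref{dich} extends to all $s\le t$.
\end{proof}

\subsection{A criterion in terms of singular values.}
For an operator $S$ between Hilbert spaces let
$a_j(S)=\inf\{\|S-R\|:\ {\rm rank}\,R<j\}$, $j\ge1$, and $a_0(S)=+\infty$. If $S$
is compact, these are its singular values.

Bochi and Gourmelon \cite{BG09} characterized the dominated splittings of
invertible matrix cocycles by the exponential decay of $a_{r+1}/a_r$. Their result
was extended to injective operators in \cite{BM15}, and to operators that are
uniformly invertible in the fastest directions in \cite{QTZ18}. We have no such
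information on our operators. We show that none is needed when the gap between
$a_{r+1}$ and $a_r$ contains a fixed exponential. Step 1 below is the usual
argument of Raghunathan and Ruelle, see \cite{BM15}; the other two steps are in the
spirit of the avalanche principle of \cite{GS01}.

\begin{theorem}\label{th:gap}
Let the $E_t$ be Hilbert spaces, and let $r\in\N_0$. Then $T$ has a dichotomy at
$\lambda$ with projections of rank $r$ if and only if there are $\eps,\tau_0>0$
such that
\begin{equation}\label{gap}
a_{r+1}(T_{s,t})\le e^{(\lambda-\eps)(t-s)},\qquad
a_r(T_{s,t})\ge e^{(\lambda+\eps)(t-s)},\qquad t-s\ge\tau_0 .
\end{equation}
\end{theorem}

\begin{proof}
If there is a dichotomy, then $a_j(T_{s,t})\ge C^{-1}e^{(\lambda+\eps)(t-s)}$ for
$j\le{\rm rank}\,\Pi_t$, and $a_j(T_{s,t})\le\|T_{s,t}(I-\Pi_t)\|$ for
$j>{\rm rank}\,\Pi_t$. This proves that \eqref{gap} is necessary. It also proves
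that, under \eqref{gap}, any dichotomy at $\lambda$ has rank $r$. It remains to
construct one. We may assume that $\lambda=0$, and that $r\ge1$, since for $r=0$
we can take $\Pi_t=0$.

For $t-s\ge\tau_0$ let $F_{s,t}$ be the spectral projection of $|T_{s,t}|$
relative to $(1,\infty)$, and let $R_{s,t}$ be the orthogonal projection onto
$T_{s,t}(\ran F_{s,t})$. They act in $E_t$ and in $E_s$ respectively, they have
rank $r$, and
\begin{equation}\label{svd}
\begin{gathered}
T_{s,t}F_{s,t}=R_{s,t}T_{s,t},\qquad \|T_{s,t}(I-F_{s,t})\|\le e^{-\eps(t-s)},\\
\|T_{s,t}F_{s,t}x\|\ge e^{\eps(t-s)}\|F_{s,t}x\| .
\end{gathered}
\end{equation}

\vspace{1mm}
\noindent{\em Step 1: the singular subspaces stabilize.}
Let $m\ge\tau_0$ be an integer. Each $y\in\ran R_{t,t+m+1}$ can be written as
$T_{t,t+m}T_{t+m,t+m+1}x$ with $\|x\|\le e^{-\eps m}\|y\|$. By \eqref{svd},
$\|(I-R_{t,t+m})y\|\le e^be^{-2\eps m}\|y\|$. Two orthogonal projections of the
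same finite rank satisfy $\|R-R'\|=\|(I-R)R'\|$. Summing over $m$, and repeating
the argument for the adjoints, we obtain for all integers $m'\ge m\ge\tau_0$
\begin{equation}\label{cauchy}
\|R_{t,t+m'}-R_{t,t+m}\|\le C_1e^{-2\eps m},\qquad
\|F_{t-m',t}-F_{t-m,t}\|\le C_1e^{-2\eps m},
\end{equation}
where $C_1=e^b/(1-e^{-2\eps})$.

\vspace{1mm}
\noindent{\em Step 2: transversality at many times.}
Fix integers $m_0\ge\tau_0$ and $L\ge1$ with $(2+3C_1)e^{-\eps m_0}\le\frac12$ and
$2rb/L\le\eps$. Set $D=2^Lm_0$ and $c=\frac12e^{-\eps D}$. We claim that every
interval of length $D$ with integer endpoints contains an integer $t$ such that
\begin{equation}\label{good}
\|F_{t-m',t}\,y\|\ge c\|y\|,\qquad y\in\ran R_{t,t+m''},
\end{equation}
for all integers $m',m''\ge D$.

For $t-s\ge\tau_0$ consider the exterior power $\bigwedge^rT_{s,t}$, and set
$$\phi(s,t)=\log\big\|{\textstyle\bigwedge^r}T_{s,t}\big\|
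=\sum_{j=1}^r\log a_j(T_{s,t})\in[0,rb(t-s)].$$
For $0\le l\le L$ split the given interval into consecutive pieces of length
$2^lm_0$, and let $\Phi_l$ be the sum of the values of $\phi$ on these pieces.
Since $\Phi_0\le rbD$ and $\Phi_L\ge0$, we have $\Phi_l-\Phi_{l+1}\le rbD/L$ for
some $l<L$. Put $m=2^lm_0$. Then $\Phi_l-\Phi_{l+1}$ is the sum of $D/(2m)$ terms
of the form
$$\delta(t)=\phi(t-m,t)+\phi(t,t+m)-\phi(t-m,t+m),$$
so one of them satisfies $\delta(t)\le2rbm/L\le\eps m$. Fix this $t$, and write
$F=F_{t-m,t}$, $R=R_{t,t+m}$.

Let $w_F$ and $w_R$ be unit vectors spanning $\bigwedge^r\ran F$ and
$\bigwedge^r\ran R$. The operators $e^{-\phi(t-m,t)}\bigwedge^rT_{t-m,t}$ and
$e^{-\phi(t,t+m)}\bigwedge^rT_{t,t+m}$ have norm $1$. Each of them is the sum of a
rank one operator of norm $1$ and of a remainder of norm at most
$a_{r+1}/a_r\le e^{-2\eps m}$. The first rank one operator vanishes on
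$w_F^\perp$, and the second one has range $\C w_R$. Taking the product we get
$$e^{-\eps m}\le e^{-\delta(t)}\le|\langle w_R,w_F\rangle|+2e^{-2\eps m}.$$
Now $|\langle w_R,w_F\rangle|$ is the product of the $r$ singular values of
$F|_{\ran R}$, none of which exceeds $1$. So each of them is at least
$e^{-\eps m}-2e^{-2\eps m}$. By \eqref{cauchy}, for $m',m''\ge m$ and
$y\in\ran R_{t,t+m''}$,
$$\|F_{t-m',t}\,y\|\ge\big(e^{-\eps m}-(2+3C_1)e^{-2\eps m}\big)\|y\|
\ge\tfrac12e^{-\eps m}\|y\| ,$$
and \eqref{good} follows.

\vspace{1mm}
\noindent{\em Step 3: conclusion.}
Fix an integer $N\ge D$ with $e^{-\eps N}<c/3$. For $j\in\Z$ choose an integer
$t_j\in[j(N+D),\,j(N+D)+D]$ satisfying \eqref{good}. Then
$N\le t_{j+1}-t_j\le N+2D$. The projections $F_j=F_{t_{j-1},t_j}$ and
$R_j=R_{t_j,t_{j+1}}$ both act in $E_{t_j}$. By \eqref{good}, $F_j$ maps
$\ran R_j$ bijectively onto $\ran F_j$. So $\Pi^0_j=(F_j|_{\ran R_j})^{-1}F_j$ is
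the projection onto $\ran R_j$ along $\Ker F_j$, and $\|\Pi_j^0\|\le1/c$.

Let $W$ be as in Lemma \ref{lem:shift}, with $m=2$, and let
$$(W^0x)_j=T_{t_j,t_{j+1}}F_{j+1}x_{j+1},\qquad \Pi^0=\diag(\Pi^0_j).$$
Then $W^0$ vanishes on $\Ker\Pi^0$. By \eqref{svd} and \eqref{good} it maps
$\ran\Pi^0$ bijectively onto itself, and the inverse has norm at most
$e^{-\eps N}/c\le\frac12$. Hence $I-W^0$ is invertible, and
$$\|(I-W^0)^{-1}\|\le\|I-\Pi^0\|+\|\Pi^0\|\le3/c .$$
Since $\|W-W^0\|\le e^{-\eps N}<c/3$, also $I-W$ is invertible, and Lemma
\ref{lem:shift} applies.
\end{proof}

\section{Hypercontractivity and decay estimates}

From now on $X$ is a real separable Hilbert space, $U(t,s)$, $s\le t$, is a
strongly continuous evolution operator in $X$, and $B$, $f$ are strongly measurable
and locally bounded functions on $\R$, with values in the bounded operators on $X$
and in $X$ respectively. Our only standing assumption is
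\begin{equation}\label{H}
\int_{-\infty}^t\big(\|U(t,r)B(r)\|_{HS}^2+|U(t,r)f(r)|\big)\dd r<\infty,
\quad t\in\R,
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert-Schmidt norm. It holds in the setting of the
introduction, for every bounded $B$. We keep the notation
\eqref{gQ}--\eqref{semigroup}. The identities
\begin{equation}\label{Qid}
g_t=U(t,s)g_s+g(t,s),\qquad Q_t=U(t,s)Q_sU^*(t,s)+Q(t,s)
\end{equation}
give $M_sP_{s,t}=M_t$, so that $P_{s,t}:L^p(\nu_t)\to L^p(\nu_s)$ and $\cP_\tau$
are contractions. The functions $u(t,x)=\psi(t)e^{i\langle x,\xi\rangle}$, with
$\psi\in C_c(\R)$ and $\xi\in X$, span a dense subspace of $L^p(\nu)$. For them
$\cP_\tau u\to u$ as $\tau\to0$, by \eqref{P} and dominated convergence. Thus the
semigroup is strongly continuous and $G_p$ is well defined. We write
$\|\cdot\|_{q\to p}$ for the norm of an operator from $L^q(\nu_t)$ to $L^p(\nu_s)$.

\subsection{Second quantization.}
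Let $H_t$ be the closure in the real space $L^2(\nu_t)$ of the set of functions
$\ell^t_\xi(x)=\langle x-g_t,\xi\rangle$, $\xi\in X$. Since
$\|\ell^t_\xi\|^2=\langle Q_t\xi,\xi\rangle$, by \eqref{Qid} the formula
$K_{s,t}\ell^t_\xi=\ell^s_{U^*(t,s)\xi}$ defines a contraction
$K_{s,t}:H_t\to H_s$, and
\begin{equation}\label{Knorm}
\|K_{s,t}\ell_\xi^t\|^2=\langle Q_t\xi,\xi\rangle-\langle Q(t,s)\xi,\xi\rangle .
\end{equation}
In particular,
\begin{equation}\label{strong}
\lim_{s\to-\infty}\|K_{s,t}v\|=0,\quad v\in H_t .
\end{equation}
If we identify $\ell^t_\xi$ with $Q_t^{1/2}\xi$, the adjoint of $K_{s,t}$ becomes
$Q_t^{-1/2}U(t,s)Q_s^{1/2}$. The complexification of $K$ is a family as in
Section 2, and we set
$$\omega_0(K)=\limsup_{t-s\to\infty}\frac{\log\|K_{s,t}\|}{t-s}\in[-\infty,0].$$
Note that $\omega_0(K)<0$ if and only if $\sup_t\|K_{t-\tau,t}\|<1$ for some $\tau$.

We need the following facts on Gaussian Hilbert spaces, for which we refer to
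\cite[Chapters 2--5]{Jan97}. The space $L^2(\nu_t)$ is the orthogonal sum of the
Wiener chaoses, the $k$-th of which is identified with the $k$-th symmetric tensor
power of the complexified $H_t$. The orthogonal projection $J_t^k$ onto the sum of
the chaoses of order $<k$ is bounded from $L^q$ to $L^p$ for $1<p,q<\infty$,
uniformly in $t$; in particular $J^1_t=M_t$. A contraction $K:H_t\to H_s$ has a
second quantization $\Gamma(K)$. It is a contraction in every $L^p$, it acts as the
symmetric power $K^{\odot k}$ on the $k$-th chaos, and
$\Gamma(KK')=\Gamma(K)\Gamma(K')$. If $\|v\|=1$ and $Kv=\rho w$ with $\|w\|=1$, then
\begin{equation}\label{herm}
\Gamma(K)h_k(v)=\rho^kh_k(w),\qquad
\Gamma(K)e^{zv-z^2/2}=e^{z\rho w-z^2\rho^2/2},\quad z\in\C .
\end{equation}
Here $h_k$ is the monic Hermite polynomial of degree $k$, whose norm in
$L^p(\R,\NN_{0,1})$ we denote by $\|h_k\|_p$; if $Kv=0$ and $k\ge1$ the right-hand
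sides are $0$ and $1$. Finally, by Nelson's theorem \cite{Nel73}, for
$1<q\le p<\infty$
\begin{equation}\label{nelson}
\|\Gamma(K)\|_{q\to p}\le1\quad\Longleftrightarrow\quad\|K\|^2\le\frac{q-1}{p-1}.
\end{equation}

Applying \eqref{P} to $e^{i\ell^t_\xi}$ and using \eqref{Knorm}, we find
\begin{equation}\label{second}
P_{s,t}=\Gamma(K_{s,t}).
\end{equation}
This formula, and the optimal hypercontractivity exponent that follows from
\eqref{nelson}, are in \cite{ADF25}. Another direct consequence is the next
proposition, whose upper bound for $k=1$, $p=q$ is also in \cite{ADF25}.

\begin{proposition}\label{prop:decay}
Let $1<p,q<\infty$, $\rho=\min\{1,(q-1)^{1/2}\}$, $\rho'=\min\{1,(p-1)^{-1/2}\}$
and $\theta=\rho\rho'$. If $\|K_{s,t}\|\le\theta$, then for every $k\ge1$
\begin{equation}\label{decay}
\frac{\|h_k\|_p}{\|h_k\|_q}\,\|K_{s,t}\|^k\le\|P_{s,t}(I-J^k_t)\|_{q\to p}
\le\theta^{-k}\|K_{s,t}\|^k .
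\end{equation}
Moreover, on real valued functions and with $q'=q/(q-1)$,
$$\Big|\,\|P_{s,t}-M_t\|_{q\to p}-\|h_1\|_p\|h_1\|_{q'}\|K_{s,t}\|\,\Big|
\le\theta^{-2}\|K_{s,t}\|^2 .$$
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{herm}. For the upper bound write
$$P_{s,t}(I-J_t^k)=\Gamma(\rho'I)\,\Gamma(K_{s,t}/\theta)(I-J_t^k)\,\Gamma(\rho I).$$
By \eqref{nelson} the outer factors are contractions from $L^2$ to $L^p$ and from
$L^q$ to $L^2$, and the middle one has norm $\|K_{s,t}/\theta\|^k$ in $L^2$.

For real $\varphi$ let $v=(J^2_t-J_t^1)\varphi\in H_t$. By H\"older's inequality
$\|v\|\le\|h_1\|_{q'}\|\varphi\|_q$. Equality holds for
$\varphi=|w|^{q'-1}{\rm sign}\,w$, $w\in H_t$, and then $v$ is a multiple of $w$.
Since $\|K_{s,t}v\|_p=\|h_1\|_p\|K_{s,t}v\|$, the norm of $P_{s,t}(J^2_t-J^1_t)$ is
$\|h_1\|_p\|h_1\|_{q'}\|K_{s,t}\|$. The rest is estimated by \eqref{decay} with
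$k=2$.
\end{proof}

\subsection{From dichotomies to hypercontractivity.}
Let $\Sigma_p$ be the dichotomy spectrum of $P_{s,t}$ in the spaces $L^p(\nu_t)$.
Since the $P_{s,t}$ are contractions, $\Sigma_p\subset(-\infty,0]$. Taking
$\varphi=1$ in \eqref{convex} we see that $0\in\Sigma_p$.

\begin{theorem}\label{th:hyper}
If $\Sigma_p\ne(-\infty,0]$ for some $p\in[1,\infty)$, then $\omega_0(K)<0$.
\end{theorem}

\begin{proof}
Assume that there is a dichotomy at $\lambda<0$, with constants $C,\eps$. Fix $L$
so large that $2Ce^{-\eps L}\le e^{-1}$ and $\mu:=-\lambda L\ge2$. We show that
$\|K_{t-L,t}v\|\le e^{-1}$ for every $t\in\R$ and every unit vector $v\in H_t$.

Set $d_i=\|K_{t-iL,t}v\|$, $i\ge0$. This sequence is nonincreasing, and it tends
to $0$ by \eqref{strong}. By \eqref{herm}, the norm of $P_{t-iL,t}h_k(v)$ in $L^p$
is $d_i^k\|h_k\|_p$. Therefore \eqref{convex}, applied to three consecutive times
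$t-iL$, shows that for every $k\ge1$ the numbers $y_i=e^{\mu i}d_i^k$ satisfy
\begin{equation}\label{three}
y_i\le e^{-1}\max\{y_{i-1},y_{i+1}\},\quad i\ge1 .
\end{equation}
Let $\Delta_i=\log(d_{i-1}/d_i)\ge0$. We claim that if $d_i>0$ and $\Delta_i<1$,
then $d_{i+1}>0$ and
\begin{equation}\label{contract}
\Delta_{i+1}\le(1-1/\mu)\Delta_i .
\end{equation}
Indeed, take any $k$ with $k\Delta_i<\mu+1$. Then $y_i>e^{-1}y_{i-1}$, so
\eqref{three} forces $y_{i+1}\ge ey_i$. This means that $d_{i+1}>0$ and
$k\Delta_{i+1}\le\mu-1$. If $\Delta_i=0$ every $k$ is allowed, and hence
$\Delta_{i+1}=0$. If $0<\Delta_i<1$ we can choose $k$ with
$\mu\le k\Delta_i<\mu+1$, and \eqref{contract} follows.

Now suppose that $d_1>e^{-1}$, that is $\Delta_1<1$. By induction,
\eqref{contract} holds for every $i$. Then $\sum_i\Delta_i<\infty$, which
contradicts $d_i\to0$.
\end{proof}

\section{Spectral properties and asymptotic behavior}

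\subsection{The spectrum of $G_p$ and the dichotomies of $P_{s,t}$.}
We begin by adapting to our spaces the dichotomy theorem for evolution semigroups,
see \cite[Theorem 3.17]{CL99}.

\begin{proposition}\label{prop:generator}
For $1\le p<\infty$ we have $\sigma(G_p)=\{z\in\C:\ \RE z\in\Sigma_p\}$.
\end{proposition}

\begin{proof}
Multiplication by $e^{i\eta t}$, $\eta\in\R$, conjugates $G_p$ to $G_p+i\eta$. So
it is enough to consider $z=\lambda\in\R$. Put
$T_{s,t}=e^{-\lambda(t-s)}P_{s,t}$, and write $u(s)$ for $u(s,\cdot)$. Two functions
$u,h\in L^p(\nu)$ satisfy $u\in D(G_p)$ and $(\lambda-G_p)u=h$ if and only if
$u=e^{-\lambda\tau}\cP_\tau u+\int_0^\tau e^{-\lambda r}\cP_rh\dd r$ for all
$\tau>0$. In other words, for each $\tau>0$ the identity
\begin{equation}\label{mild}
u(s)=T_{s,t}u(t)+\int_s^tT_{s,r}h(r)\dd r\quad\text{in }L^p(\nu_s)
\end{equation}
must hold with $t=s+\tau$, for a.e.\ $s$.

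Such a function $u$ has a representative satisfying \eqref{mild} for all $s\le t$.
Indeed, by Fubini's theorem there is $\theta\in\R$ such that, for every $k\in\Z$
and $t=\theta+k$, we have $u(t)\in L^p(\nu_t)$ and \eqref{mild} holds for $s=t-1$
and for a.e.\ $s\in(t-1,t)$. It suffices to redefine $u(s)$ on $(t-1,t)$ by means
of \eqref{mild}. Clearly this representative is unique.

Let $W$ be the operator of Lemma \ref{lem:shift} with $t_j=j$ and $m=p$, and let
$(Sh)_j=\int_j^{j+1}T_{j,r}h(r)\dd r$, so that $Sh\in\ell^p$. By \eqref{mild}, for
$s\in(j,j+1)$,
$$\|u(j)\|\le C\big(\|u(s)\|+\gamma_j\big),\qquad
\|u(s)\|\le C\big(\|u(j+1)\|+\gamma_j\big),$$
where $\gamma_j=\int_j^{j+1}\|h(r)\|\dd r$. Hence $u\mapsto(u(j))_j$ is a bijection
from the solutions of $(\lambda-G_p)u=h$ onto the solutions $x\in\ell^p$ of
$(I-W)x=Sh$. So $\lambda-G_p$ is injective if and only if $I-W$ is, and it is
surjective if $I-W$ is. Finally, assume that $\lambda-G_p$ is surjective. Given
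$y\in\ell^p$, set $h(r)=T_{r,j+1}y_{j+1}$ for $r\in(j,j+1)$. Then $Sh=Wy$, so there
is $x\in\ell^p$ with $(I-W)x=Wy$, that is $(I-W)(x+y)=y$. The statement now follows
from Lemma \ref{lem:shift}.
\end{proof}

\begin{theorem}\label{th:spectrum}
The set $\Sigma:=\Sigma_p$, and hence $\sigma(G_p)$, is independent of
$p\in(1,\infty)$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Sigma\ne(-\infty,0]$.
\item[(b)] $\omega_0(K)<0$.
\item[(c)] There are $\tau,c>0$ such that $Q(t,t-\tau)\ge cQ_t$ for all $t\in\R$.
\item[(d)] There are $\tau>0$ and $1<q<p<\infty$ such that
$\|P_{t-\tau,t}\|_{q\to p}\le1$ for all $t\in\R$.
\end{itemize}
If they hold, then
\begin{equation}\label{union}
\Sigma=\{0\}\cup\bigcup_{k\ge1}\Sigma(K^{\odot k}),\qquad
\sup\,(\Sigma\setminus\{0\})=\omega_0(K).
\end{equation}
\end{theorem}

\begin{proof}
Conditions (b), (c), (d) are equivalent by \eqref{Knorm} and \eqref{nelson}. If
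$\omega_0(K)=0$, then $\Sigma_p=(-\infty,0]$ for every $p$ by Theorem
\ref{th:hyper}. So we assume that $\omega_0(K)<0$, and it remains to prove the
independence of $p$ and \eqref{union}.

Let $1<q<p<\infty$, and choose $N\ge1$ such that
$\|K_{t-N,t}\|^2\le\min\{\frac14,\frac{q-1}{p-1}\}$ for all $t$. We use Lemma
\ref{lem:shift} with $t_j=jN$ and $m=2$. By \eqref{nelson}, $W$ defines a bounded
operator $S:\ell^2(L^q)\to\ell^2(L^p)$. If $\iota$ is the inclusion in the opposite
direction, the realizations of $W$ in the two spaces are $\iota S$ and $S\iota$.
Since $I-\iota S$ is invertible if and only if $I-S\iota$ is, we get
$\Sigma_q=\Sigma_p$.

In $\ell^2(L^2)$ the operator $W$ is the orthogonal sum of the operators $W_k$,
$k\ge0$, associated with $K^{\odot k}$, and $\|W_k\|\le e^{-\lambda N}2^{-k}$. Hence
$I-W$ is invertible if and only if each $I-W_k$ is, and this is the first equality
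in \eqref{union}. Next, $\Sigma(K^{\odot k})\subset(-\infty,k\omega_0(K)]$ for
$k\ge1$. If $\lambda=\omega_0(K)$ is finite, then $W_1$ has spectral radius $1$. By
rotation invariance $1\in\sigma(W_1)$, so that $\omega_0(K)\in\Sigma(K)$.
\end{proof}

Each gap of $\Sigma$ yields an asymptotic expansion of $P_{s,t}$ with a sharp
remainder.

\begin{corollary}\label{cor:asympt}
Let $(\lambda_-,\lambda_+)$ be a component of $(-\infty,0)\setminus\Sigma$, and let
$\Pi_t$ be the corresponding dichotomy projections in $L^2(\nu_t)$. Then
$\Pi_t=\Pi_tJ^k_t=J_t^k\Pi_t$ whenever $k\ge1$ and $k\omega_0(K)<\lambda_+$, so that
$\Pi_t$ is bounded in $L^q(\nu_t)$ for $1<q<\infty$. For all $p,q\in(1,\infty)$ we
have
\begin{equation}\label{rate}
\limsup_{t-s\to\infty}\frac{\log\|P_{s,t}(I-\Pi_t)\|_{q\to p}}{t-s}=\lambda_- .
\end{equation}
\end{corollary}

\begin{proof}
Choose $\lambda$ in the gap with $\lambda>k\omega_0(K)$. Since
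$\|P_{s,t}(I-J_t^k)\|_{2\to2}=\|K_{s,t}\|^k$, letting $s\to-\infty$ in \eqref{unst}
we get $\Pi_t(I-J^k_t)=0$. Moreover $\Pi_t$ commutes with $J_t^k$, by \S2.1.

Let $p=q=2$. By \eqref{dich} the limit in \eqref{rate} does not exceed $\lambda_-$.
If it were smaller, the $\Pi_t$ would give a dichotomy at $\lambda_-\in\Sigma$,
which is impossible. In general, write
$$P_{s,t}(I-\Pi_t)=P_{s,s+N}\,P_{s+N,t-N}(I-\Pi_{t-N})\,P_{t-N,t}.$$
For large $N$, by \eqref{nelson}, the outer factors are contractions between any two
of the spaces $L^2$, $L^p$, $L^q$, in either direction. So the limit does not depend
on $p$ and $q$.
\end{proof}

\subsection{Computation of the spectrum.}
For a finitely supported sequence $\alpha$ of nonnegative integers set
$a^\alpha(s,t)=\prod_ja_j(K_{s,t})^{\alpha_j}$, with $0^0=1$, and
\begin{equation}\label{omega}
\omega^-_\alpha=\liminf_{t-s\to\infty}\frac{\log a^\alpha(s,t)}{t-s},\qquad
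\omega^+_\alpha=\limsup_{t-s\to\infty}\frac{\log a^\alpha(s,t)}{t-s}.
\end{equation}
Let $I_\alpha=[\omega_\alpha^-,\omega_\alpha^+]\cap\R$; thus $I_0=\{0\}$. Denoting by
$e_j$ the unit sequences, we also set $\kappa=\inf_j\omega^+_{e_j}$. If
$\dim X<\infty$, then $\kappa=-\infty$.

\begin{theorem}\label{th:formula}
Assume that $\omega_0(K)<0$, and that there is $\tau$ such that $K_{s,t}$ is compact
for $t-s\ge\tau$. Then
\begin{equation}\label{formula}
\Sigma=(-\infty,\kappa]\cup\bigcup_\alpha I_\alpha .
\end{equation}
The dichotomy projections at $\lambda\notin\Sigma$ have finite rank, equal to the
number of those $\alpha$ for which $\omega^-_\alpha>\lambda$.
\end{theorem}

\begin{proof}
Both sides of \eqref{formula} contain $0$ and no positive number, so we consider
$\lambda<0$. If $t-s$ is large, $K_{s,t}$ is a compact strict contraction. Taking
symmetric tensor products of its singular vectors, we see that $P_{s,t}$ is compact
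in $L^2$, and that its nonzero singular values are the nonzero numbers
$a^\alpha(s,t)$, counted with multiplicity.

\vspace{1mm}
\noindent{\em Step 1: the inclusion $\subset$.}
Assume that $\lambda>\kappa$ and that $\lambda$ belongs to no $I_\alpha$. Choose $m$
and $k$ with $\omega^+_{e_{m+1}}<\lambda$ and $k\omega_0(K)<\lambda$. Let
$\mathcal A$ be the finite set of those $\alpha$ that are supported in
$\{1,\dots,m\}$ and satisfy $\sum_j\alpha_j<k$. For $\alpha\notin\mathcal A$,
$$a^\alpha(s,t)\le\max\{a_{m+1}(K_{s,t}),\|K_{s,t}\|^k\}.$$
For $\alpha\in\mathcal A$, either $\omega_\alpha^->\lambda$ or
$\omega^+_\alpha<\lambda$. Therefore $P_{s,t}$ satisfies \eqref{gap}, where $r$ is the
number of those $\alpha$ with $\omega_\alpha^->\lambda$. By Theorem \ref{th:gap}
there is a dichotomy at $\lambda$, of rank $r$.

\vspace{1mm}
\noindent{\em Step 2: the inclusion $\supset$.}
Assume that $P_{s,t}$ has a dichotomy at $\lambda$ in $L^2$. Its projections have
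finite rank, because for large $t-s$ the compact operator $P_{s,t}$ is bounded below
on $\ran\Pi_t$. By Theorem \ref{th:gap} there are $\eps,\tau_0>0$ such that, for
every $\alpha$, the function $\psi_\alpha(s,t)=\log a^\alpha(s,t)-\lambda(t-s)$
satisfies
\begin{equation}\label{avoid}
|\psi_\alpha(s,t)|\ge\eps(t-s),\quad t-s\ge\tau_0 .
\end{equation}
We have to exclude that it changes sign.

By \S2.1 the projections commute with the $J^k_t$. Their restrictions $\Pi_t'$ to the
first chaos give a dichotomy for $K$ at $\lambda$, of some finite rank $m$. Hence
$\omega^+_{e_{m+1}}<\lambda$. It follows that $\kappa<\lambda$, and that
$\omega_\alpha^+<\lambda$ if $\alpha$ is not supported in $\{1,\dots,m\}$.

Let now $\alpha$ be supported in $\{1,\dots,m\}$, and let
$K'_{s,t}:\ran\Pi'_t\to\ran\Pi'_s$ be the restriction of $K_{s,t}$. For $j\le m$ we
have, by \eqref{dich},
$$a_j(K'_{s,t})\le a_j(K_{s,t})\le\|\Pi'_t\|\,a_j(K'_{s,t})+\|K_{s,t}(I-\Pi'_t)\|
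\le C'a_j(K'_{s,t}).$$
The operators $K'_{s,s+h}$, $0\le h\le1$, and their inverses are uniformly bounded.
So there is $C''$ such that $\psi_\alpha(s,t)$ varies by at most $C''$ when $s$ and
$t$ vary by at most $1$. By \eqref{avoid}, if $\tau_1$ is large then the sign of
$\psi_\alpha$ is locally constant, and hence constant, in the halfplane
$\{t-s\ge\tau_1\}$. Thus $\omega_\alpha^-\ge\lambda+\eps$ or
$\omega_\alpha^+\le\lambda-\eps$, and $\lambda\notin I_\alpha$.
\end{proof}

Under a uniform controllability condition the spectrum depends on the drift only.

\begin{proposition}\label{prop:drift}
Assume that $\sup_t\|Q_t\|<\infty$, and that there are $\tau\ge0$, $C>0$ such that
\begin{equation}\label{control}
|U^*(t,t-\tau)\xi|^2\le C\langle Q_t\xi,\xi\rangle,\quad t\in\R,\ \xi\in X .
\end{equation}
Then $K_{s,t}$ is compact for $t-s\ge\tau$, and the numbers $\omega_\alpha^\pm$ do not
change if $K_{s,t}$ is replaced by $U(t,s)$ in their definition. In particular
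$\omega_0(K)=\omega_0(U)$.
\end{proposition}

\begin{proof}
Define $Z_t:X\to H_t$ and $Y_t:H_t\to X$ by $Z_t\xi=\ell^t_\xi$ and
$Y_t\ell_\xi^t=U^*(t,t-\tau)\xi$. These operators are uniformly bounded, and $Z_t$ is
compact since $Z_t^*Z_t=Q_t$. For $t-s\ge\tau$,
$$K_{s,t}=Z_s\,U^*(t-\tau,s)\,Y_t,\qquad U^*(t,s)=Y_{s+\tau}\,K_{s+\tau,t}\,Z_t .$$
Hence $a_j(K_{s,t})\le C'a_j(U(t-\tau,s))$ and
$a_j(U(t,s))\le C'a_j(K_{s+\tau,t})$, and the statement follows.
\end{proof}

\begin{remark}
{\em Compactness cannot be dropped in Theorem \ref{th:formula}. Let $\dim X=\infty$,
$U(t,s)=e^{-(t-s)}I$, $f=0$, and let $B$ be a constant injective Hilbert-Schmidt
operator. Then $K_{s,t}=e^{-(t-s)}I$, so that $\kappa=-1$, whereas
$\Sigma=\{0,-1,-2,\dots\}$ by \eqref{union}.}
\end{remark}

\subsection{The finite dimensional case.}
In this subsection $X=\R^n$, the coefficients are bounded and continuous, and
\eqref{stable} holds. Then $\sup_t\|Q_t\|<\infty$. In the uniformly elliptic case we
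also have $Q_t\ge Q(t,t-1)\ge cI$ for some $c>0$.

\begin{corollary}\label{cor:finite}
Formula \eqref{main2} holds for every $B$. If $\inf_t\det Q_t>0$, then the following
statements hold.
\begin{itemize}
\item[(i)] The spectrum of $G_p$, $1<p<\infty$, is given by \eqref{main}.
\item[(ii)] If $\Lambda$ is a point, $\Sigma$ is a discrete set. Otherwise $\Sigma$ is
the union of a halfline and of finitely many compact intervals, possibly reduced to
points.
\end{itemize}
Conversely, every nonempty compact convex subset of
$\{\lambda\in\R^n:\ 0>\lambda_1\ge\dots\ge\lambda_n\}$ is the set $\Lambda$ of some
bounded continuous $A$ satisfying \eqref{stable}.
\end{corollary}

\begin{proof}
If $\omega_0(K)<0$, formula \eqref{main2} follows from Theorem \ref{th:formula} and
Proposition \ref{prop:generator}. If $\omega_0(K)=0$, then $\Sigma=(-\infty,0]$ and
$\omega^+_{e_1}=0$. For fixed $t$ we have $\|K_{s,t}\|\le C_t\|U(t,s)\|$, so that
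$\omega^-_{e_1}\le\omega_0(U)<0$. The intervals $I_{ke_1}=kI_{e_1}$ cover
$(-\infty,0]$, and \eqref{main2} holds again.

If $\inf_t\det Q_t>0$, then \eqref{control} holds with $\tau=0$. Since $A$ is bounded,
the vectors \eqref{Lambda} are bounded, and $\Lambda$ is compact. By Proposition
\ref{prop:drift},
$$I_\alpha=\Big\{\sum_j\alpha_j\lambda_j:\ \lambda\in\Lambda\Big\},$$
which proves (i). As $\lambda_j\le\omega_0(U)<0$ on $\Lambda$, each bounded set meets
only finitely many $I_\alpha$. If $\Lambda$ is not a point, some $I_{e_j}$ has positive
length, and $\bigcup_kkI_{e_j}$ contains a halfline. This proves (ii).

Finally, let $\Lambda_0$ be a set as in the last statement. Take a continuous function
$\beta:\R\to\Lambda_0$ that assumes each value of a countable dense subset of
$\Lambda_0$ on arbitrarily long intervals, and let
$A(t)=\diag(\beta_1(t),\dots,\beta_n(t))$. Then \eqref{stable} holds, and the vector
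\eqref{Lambda} is the average of $\beta$ over $[s,t]$. So the set of its limit points is
$\Lambda_0$.
\end{proof}

If $\inf_t\det Q_t>0$, the ratio $\|K_{s,t}\|/\|U(t,s)\|$ stays between two positive
constants. So, by Proposition \ref{prop:decay}, $\|P_{s,t}-M_t\|_{q\to p}$ is comparable
to $\|U(t,s)\|$ for large $t-s$. In particular it is $O(e^{\omega_0(U)(t-s)})$ if and only
if $\|U(t,s)\|$ is. This extends to nonperiodic data the endpoint criterion of
\cite{GL09}.

\begin{remark}\label{rem:SS}
{\em The Sacker-Sell spectrum \cite{SS78} of $\xi'=A(t)\xi$ is the dichotomy spectrum of
the family $U^*(t,s)$. By Theorem \ref{th:gap}, it is the set of all the coordinates of
the points of $\Lambda$. For $T$-periodic data it consists of the numbers
$T^{-1}\log|\mu|$, where $\mu$ runs over the eigenvalues of $U(T,0)$. In this case
$\Lambda$ is a point, and \eqref{main} says that $\Sigma$ consists of $0$ and of the
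finite sums of these numbers.

In general the Sacker-Sell spectrum does not determine $\Sigma$. Let $B=I$, let $\beta$
increase continuously from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$, and consider
$$A_1=\diag(-10-\beta,\,-14-\beta),\qquad A_2=\diag(-10-\beta,\,-15+\beta).$$
Both have Sacker-Sell spectrum $[-15,-14]\cup[-11,-10]$. For $A_1$, the set $\Lambda$ is
the segment from $(-10,-14)$ to $(-11,-15)$, and $\Sigma\cap(-28,-22)=[-26,-24]$. For
$A_2$, it is the segment from $(-10,-15)$ to $(-11,-14)$, and
$\Sigma\cap(-28,-22)=\{-25\}$.}
\end{remark}

\begin{remark}
{\em Without a lower bound on $Q_t$ the spectrum does depend on $B$. Let $n=1$, $A=-1$,
$B(t)=e^{-b|t|}$ with $b\ge0$. Then $\|K_{s,t}\|^2=R(s)/R(t)$, where
$R(t)=\int_{-\infty}^te^{2r-2b|r|}\dd r$. If $b<1$, then $R(t)$ is comparable to
$e^{2t-2b|t|}$, and
$$\Sigma=\bigcup_{k\ge0}\,[-k(1+b),\,-k(1-b)] .$$
If $b\ge1$, then $\omega_0(K)=0$ and $\Sigma=(-\infty,0]$, although $\cL(t)$ is elliptic
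for every $t$.}
\end{remark}

\subsection{The case $p=1$.}
We return to the general assumption \eqref{H}. In the autonomous case the spectrum in $L^1$
is found by constructing eigenfunctions, see \cite{MPP02,vNP05}. We use combinations of
distant Gaussians instead.

\begin{theorem}\label{th:L1}
If there is $\tau$ such that $K_{s,t}=0$ for $t-s\ge\tau$, then $\sigma(G_1)=i\R$.
Otherwise
$$\sigma(G_1)=\{z\in\C:\ \RE z\le0\}.$$
In the setting of the introduction, the second case occurs unless $B\equiv0$.
\end{theorem}

\begin{proof}
In the first case $P_{s,t}=M_t$ for $t-s\ge\tau$. So the projections $M_t$ give a
dichotomy at every $\lambda<0$, and $\Sigma_1=\{0\}$.

In the second case, assume by contradiction that there is a dichotomy in $L^1$ at some
$\lambda<0$, with constant $C$. By Theorem \ref{th:hyper} we can fix $k\ge1$ with
$k\omega_0(K)<\lambda$. Choose $s<t$ such that $Ce^{\lambda(t-s)}<1$ and $K_{s,t}\ne0$,
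and a unit vector $v\in H_t$ with $\rho=\|K_{s,t}v\|>0$. For $R>0$ set
$$\varphi_R=\sum_{j=0}^k(-1)^j\binom kj e^{jRv-j^2R^2/2}.$$
We have $e^{zv-z^2/2}=\sum_mz^mh_m(v)/m!$, and $\sum_j(-1)^j\binom kjj^m=0$ for $m<k$.
Hence $J_t^k\varphi_R=0$, and
$$\|P_{r,t}\varphi_R\|_{L^1(\nu_r)}\le\|K_{r,t}\|^k\|\varphi_R\|_{L^2(\nu_t)},
\quad r\le t .$$
Letting $r\to-\infty$ and using \eqref{unst}, we get $\Pi_t\varphi_R=0$. Therefore
\begin{equation}\label{L1}
\|P_{s,t}\varphi_R\|_{L^1(\nu_s)}\le Ce^{\lambda(t-s)}\|\varphi_R\|_{L^1(\nu_t)} .
\end{equation}
Now $\|\varphi_R\|_{L^1(\nu_t)}$ is the total variation of the measure
$\sum_j(-1)^j\binom kj\NN_{jR,1}$ on $\R$, which tends to $2^k$ as $R\to\infty$. By
\eqref{herm}, $\|P_{s,t}\varphi_R\|_{L^1(\nu_s)}$ is the same quantity with $\rho R$ in
place of $R$, so it has the same limit. This contradicts \eqref{L1}. Thus
$\Sigma_1=(-\infty,0]$, and Proposition \ref{prop:generator} applies.

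In the setting of the introduction $U(t,s)$ is invertible, so that $K_{s,t}\ne0$ whenever
$Q_s\ne0$. If $B\not\equiv0$, this is the case for all large $s$.
\end{proof}

\end{document}
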